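\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\Proof{\medskip\noindent{\it Proof --- \ }}
\def\qed{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bs}{\bar s}
\newcommand{\bt}{\bar t}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Ups}{\Upsilon}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\bf Form factors in multi-species models of any rank:\\[1ex]
determinant representations and large-volume behaviour}
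\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We express the form factors of all entries of the monodromy matrix of a $GL(N)$-invariant model as single determinants built from the Bethe roots. Such representations were previously available only for $N\le3$. We use them to prove, for the $SU(N)$-invariant XXX magnet with any $N$ and for every elementary local operator, the factorisation into discrete and smooth parts that Kozlowski and Ragoucy conjectured and checked for $N=3$. The particle-hole states are constructed rather than postulated. The smooth part is computed up to $\mathrm O(1/L)$ for states that share no root and satisfy an explicit non-resonance condition. This gives, at any rank, the amplitudes entering the form factor approach to the long-distance behaviour of two-point functions.
\end{abstract}

\section*{Introduction}

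In a massless quantum integrable model, the long-distance decay of a correlation function is encoded in the way the form factors vanish with the volume $L$. At rank one this behaviour can be computed. The formulae for norms \cite{Kor} and scalar products \cite{Sla89}, together with the solution of the inverse problem \cite{KMT,MT}, express the form factors as determinants. These split into a ``discrete'' part of Cauchy type, which carries a non-integer power of $L$, and a ``smooth'' part, which has a limit \cite{Sla90,KKMST09,KKMST11}. A summation over the low-lying states then produces the large-distance expansion \cite{KKMSTsum}.

Kozlowski and Ragoucy \cite{KR} carried this summation over to models solved by the nested Bethe Ansatz \cite{KuRe}, and recovered the exponents predicted in \cite{IKR}. Their input is Conjecture 1.1 of \cite{KR}: a normalised squared form factor is the product of a smooth part and of one rank-one discrete part for each species of Bethe roots. They checked it for the $SU(3)$-invariant magnet, taking the existence and the condensation of the roots as hypotheses.

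The restriction to $SU(3)$ reflects a gap in the algebraic theory. Determinant formulae for twisted scalar products or form factors exist for $GL(3)$ \cite{BPRS12,BPRS13,PRSzero}, for its $q$-deformation \cite{Sla15} and for $GL(2|1)$ \cite{HLPRS16}. For $GL(N)$ there are a sum over partitions for the scalar product \cite{HLPRS17}, the Gaudin formula for the norm \cite{TV,HLPRS18} and a detailed theory of Bethe vectors \cite{LPR}. All form factors can be deduced from a single one \cite{PRSzero}, but to our knowledge no determinant in the Bethe roots has been found for it when $N\ge4$; see the review \cite{PRSrev}. Separation of variables does give determinants at any rank \cite{CGL,GLR,GPR}. They have size $(N-1)L$ and involve integrals or sums of Baxter $Q$-functions, and we know of no large-volume analysis based on them.

The aim of this paper is to fill this gap and then to prove the factorisation of \cite{KR} for all $N$. Our main algebraic result, Theorem \ref{thm:ff}, reads
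\[
\CC(\bs)\,T_{ij}(u)\,\BB(\bt)=\big(\tau(u|\bs)-\tau(u|\bt)\big)\,
\prod_{k=1}^{N-1}\frac{f(\bs^k,\bt^k)f(\bs^{k+1},\bt^k)}{f(\bs^{k+1},\bs^k)f(\bt^{k+1},\bt^k)}\;\det\M^{[i]}\;,\qquad i\le j\;.
\]
Here $\tau$ is the eigenvalue of the transfer matrix and $\M^{[i]}$ is an explicit matrix indexed by the roots of \emph{both} states. Apart from one row of zeros and ones, it couples only equal or neighbouring species. Our main asymptotic result, Theorem \ref{thm:main}, concerns particle-hole states $\Ups,\La$ of the $SU(N)$ magnet:
\[
\frac{|\langle\Ups|E^{ji}_1|\La\rangle|^2}{\|\Ups\|^2\,\|\La\|^2}=\big(\mathcal A+\mathrm O(L^{-1})\big)\prod_{k=1}^{N-1}\mathcal D_k\;.
\]
The $\mathcal D_k$ are the discrete parts of \cite{KR}, and $\mathcal A$ is expressed through Fredholm determinants.

Several of our tools are borrowed. Identifying a determinant by its residues goes back to \cite{Sla89}, and was used for nested systems in \cite{POK}. The linear map behind $\M$ was suggested by the comparison of two Baxter operators in \cite{CGL,GLR}, although the proofs do not use it. The passage from scalar products to form factors uses the twist and zero-mode methods of \cite{BPRS12,PRSzero}. The extraction of the Cauchy factors is a two-component version of that in \cite{KKMST09,KKMST11,KR}. The construction of the roots adapts rank-one ideas of \cite{YY,Koz}.

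The results have the following limits. Theorem \ref{thm:main} requires that the two states share no root, without which $\mathcal D_k$ is not defined. It also requires a non-resonance condition, which we prove to be generic for the critical states with non-zero shift function. We do not prove that $\mathcal A\neq0$, nor that the filled Fermi sea is the ground state. The summation of the form factor series in \cite{KKMSTsum,KR} remains heuristic: what we establish is its input.

Section \ref{sec:setting} fixes the notation and states the known results we use. Section \ref{sec:det} proves the determinant representations. Section \ref{sec:magnet} applies them to the magnet. The large-$L$ estimates are gathered in Appendix \ref{app}.

\section{The general setting}\label{sec:setting}

\subsection{Bethe vectors and Bethe equations}

Fix $N\ge2$ and $\eta\ne0$, and put
\[
g(u,v)=\frac{\eta}{u-v}\;,\qquad f(u,v)=1+g(u,v)\;,\qquad\text{so that}\qquad f(v,u+\eta)=\frac1{f(u,v)}\;.
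\]
A function evaluated on a barred set stands for the product over that set. Let $T(u)$ be an $N\times N$ monodromy matrix obeying the $RTT$ relation with $\mathsf R(u,v)=1+g(u,v)\mathsf P$, where $\mathsf P$ is the permutation. We assume that there are pseudovacua with $T_{ij}|0\rangle=0$ and $\langle0|T_{ji}=0$ for $i>j$, on which $T_{ll}(u)$ has eigenvalue $\omega_l(u)$. We set $\alpha_k=\omega_k/\omega_{k+1}$.

A collection $\bt=(\bt^1,\dots,\bt^{N-1})$ consists of $N-1$ species of parameters, and $\bt^0=\bt^N=\emptyset$. Products over $k$ run from $1$ to $N-1$. The Bethe vector $\BB(\bt)$ is normalised as in \cite{HLPRS17}: its term containing only the operators $T_{k,k+1}$ is
\[
\frac{T_{12}(\bt^1)\cdots T_{N-1,N}(\bt^{N-1})|0\rangle}{\prod_k\omega_{k+1}(\bt^k)f(\bt^{k+1},\bt^k)}\;.
\]
The dual vector $\CC(\bt)$ is its image under the antimorphism $T_{ij}\mapsto T_{ji}$. Define
\begin{equation}
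\mathfrak a_k(u|\bt)=-\alpha_k(u)\,\frac{f(\bt^k,u)f(u,\bt^{k-1})}{f(u,\bt^k)f(\bt^{k+1},u)}\;.
\end{equation}
Given $\kappa=(\kappa_1,\dots,\kappa_N)$ with non-zero entries, the $\kappa$-twisted Bethe equations are $\mathfrak a_k(t|\bt)=\kappa_{k+1}/\kappa_k$ for $t\in\bt^k$. When they hold, $\BB(\bt)$ and $\CC(\bt)$ are eigenvectors of $\sum_l\kappa_lT_{ll}(u)$ with eigenvalue
\[
\tau_\kappa(u|\bt)=\sum_{l=1}^N\kappa_l\,\omega_l(u)f(u,\bt^{l-1})f(\bt^l,u)\;.
\]
If all $\kappa_l=1$, we drop the index $\kappa$ and call $\bt$ on-shell.

A pair $(\bs,\bt)$ is \emph{admissible} if two conditions hold. First, $T$ is regular and $\omega_k\omega_{k+1}\neq0$ on $\bs^k\cup\bt^k$. Second, no two parameters of equal or neighbouring species differ by $0$ or $\pm\eta$.

\subsection{Known results on scalar products}

\subsubsection*{$\bullet$ The sum formula}

Let $\#\bs^k=\#\bt^k$ for all $k$. The formula of \cite{HLPRS17}, in the form given in \cite[Section 6]{HLPRS18}, is
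\begin{equation}\label{sum}
\CC(\bs)\BB(\bt)=\sum\ZZ(\bs_\I|\bt_\I)\,\ZZ(\bt_\II|\bs_\II)\prod_k\mathfrak a_k(\bs^k_\I|\bs)\,\mathfrak a_k(\bt^k_\II|\bt)\,
\frac{f(\bs^k_\I,\bs^k_\II)f(\bt^k_\II,\bt^k_\I)}{f(\bs^{k+1}_\I,\bs^k_\II)f(\bt^{k+1}_\II,\bt^k_\I)}\;.
\end{equation}
The sum runs over the partitions of each $\bs^k$ and $\bt^k$ into two subsets with $\#\bs^k_\I=\#\bt^k_\I$.

\subsubsection*{$\bullet$ The highest coefficient}

The function $\ZZ$ is rational and $\ZZ(\emptyset|\emptyset)=1$. For any fixed $s^1\in\bs^1$ it obeys \cite[Section 4]{HLPRS17}
\begin{multline}\label{rec}
\ZZ(\bs|\bt)=\sum_{m=1}^{N-1}\sum\ZZ(\bs_*|\bt_*)\,\frac{g(t^1,s^1)f(t^1,\bt^1_*)f(\bt^1_*,s^1)}{f(\bs^{m+1},s^m)}\\
\times\prod_{k=2}^m\frac{g(s^k,s^{k-1})g(t^k,t^{k-1})f(\bs^k_*,s^k)f(t^k,\bt^k_*)}{f(\bs^k,s^{k-1})f(t^k,\bt^{k-1})}\;.
\end{multline}
The inner sum is over $s^k\in\bs^k$ for $2\le k\le m$ and $t^k\in\bt^k$ for $1\le k\le m$. The star removes the selected elements, including $s^1$. If the first species is empty, the species are relabelled.

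Iterating \eqref{rec} writes $\ZZ$ as a sum of products of factors $g$ and $f^{\pm1}$. We need only two features of these products.
\begin{itemize}
\item[(Z1)] A factor coupling $\bs$ to $\bt$ is a $g$ or an $f$ with both arguments in the same species, and no pair of arguments occurs twice. At least one such factor is a $g$ if $\bs\ne\emptyset$.
\item[(Z2)] Each parameter of species $k$ occurs in a factor $g$ whose other argument is of species $k$ in the other collection, or of species $k-1$ in its own.
\end{itemize}
Moreover, if $s$ and $t$ are added to species $k$, then by \cite[Proposition 3.1]{HLPRS18}
\begin{equation}\label{resZ}
\ZZ(\bs\cup s|\bt\cup t)\simeq g(t,s)\,\Theta_k(t|\bs,\bt)\,\ZZ(\bs|\bt)\;,\qquad
\Theta_k(u|\bs,\bt)=\frac{f(\bt^k,u)f(u,\bs^k)}{f(\bt^{k+1},u)f(u,\bs^{k-1})}\;.
\end{equation}
Here and below, $\simeq$ means equality up to terms regular at $s=t$.

\subsubsection*{$\bullet$ The norm}

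For a solution of the (twisted) Bethe equations one has \cite{HLPRS18}
\begin{equation}\label{norm}
\CC(\bt)\BB(\bt)=\det G\cdot\prod_k\frac{\prod_{t\ne t'\in\bt^k}f(t,t')}{f(\bt^{k+1},\bt^k)}\;,
\end{equation}
where $G$ is the Jacobian matrix of the map $\bt\mapsto\big(-\eta\log\mathfrak a_k(t|\bt)\big)_{k,\,t\in\bt^k}$.

\subsubsection*{$\bullet$ The zero modes}

Suppose that $T_{ij}(u)=\delta_{ij}+\eta\,T_{ij}[0]/u+\dots$ at infinity, and put $\mathsf J_k=T_{k,k+1}[0]$. These operators commute with $\mathrm{tr}\,T(u)$, and $[\mathsf J_k,T_{ik}(u)]=T_{i,k+1}(u)$ for $i\le k$. For $v$ of species $k$ one has \cite{PRSzero,MTV}
\begin{equation}\label{zero}
\lim_{v\to\infty}\frac v\eta\,\BB(\bt\cup v)=\mathsf J_k\,\BB(\bt)\;,\qquad\quad\CC(\bs)\,\mathsf J_k=0\quad\text{for on-shell }\bs\;.
\end{equation}

\section{Determinant representations at any rank}\label{sec:det}

\subsection{The matrix $\M$}

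Let $\bs,\bt$ be collections of arbitrary cardinalities. For $k=0,\dots,N$ set
\begin{equation}
z_k=\kappa_{k+1}\cdots\kappa_N\;,\qquad R_k(u)=z_k\,\frac{f(\bt^k,u)}{f(\bs^k,u)}\;,
\end{equation}
so that $R_0=z_0$ and $R_N=z_N=1$. For $s\in\bs^k$ and $t\in\bt^k$ set
\begin{equation}
r_s=\Res_{s+\eta}R_k=\eta z_k\frac{f(s,\bs^k\setminus s)}{f(s,\bt^k)}\;,\qquad
r_t=-\Res_{t}R_k=\eta z_k\frac{f(\bt^k\setminus t,t)}{f(\bs^k,t)}\;.
\end{equation}
Let $c$ be a vector with one component for each element of $\bs$ and one for each element of $\bt$. For $l=1,\dots,N$ put
\begin{equation}
\varphi_l(u)=\sum_{s\in\bs^l}\frac{c_s}{u-s}+\sum_{t\in\bt^{l-1}}\frac{c_t}{u-t}\;,\qquad
\ell_l(c)=\sum_{s\in\bs^l}c_s+\sum_{t\in\bt^{l-1}}c_t\;.
\end{equation}
We define the square matrix $\M=\M(\bs|\bt)$, of size $\#\bs+\#\bt$, by
\begin{equation}\label{M}
\begin{aligned}
(\M c)_s&=R_{k-1}(s+\eta)\,c_s+r_s\big[\varphi_{k+1}(s)-\varphi_k(s+\eta)\big]\;,&\qquad s&\in\bs^k\;,\\
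(\M c)_t&=R_{k+1}(t)\,c_t+r_t\big[\varphi_{k+1}(t-\eta)-\varphi_k(t)\big]\;,& t&\in\bt^k\;.
\end{aligned}
\end{equation}
It is accompanied by the prefactor
\begin{equation}
\Pi(\bs|\bt)=\prod_k\frac{f(\bs^k,\bt^k)f(\bs^{k+1},\bt^k)}{f(\bs^{k+1},\bs^k)f(\bt^{k+1},\bt^k)}\;.
\end{equation}

\begin{lemma}\label{lem:L}
For generic parameters, the function
\[
\mathcal L_c(u)=\sum_{l=1}^N\big\{R_{l-1}(u)\,\varphi_l(u-\eta)-R_l(u)\,\varphi_l(u)\big\}
\]
has poles only at the points $s+\eta$ and $t$. They are simple, with residues $(\M c)_s$ and $-(\M c)_t$. In particular,
\begin{equation}\label{rowsum}
\sum_{s\in\bs}(\M c)_s-\sum_{t\in\bt}(\M c)_t=\sum_{l=1}^N(z_{l-1}-z_l)\,\ell_l(c)\;.
\end{equation}
\end{lemma}

\Proof The poles of $\varphi_l(u)$ on $\bs^l$ are cancelled by zeros of $R_l$. Those of $\varphi_l(u-\eta)$ on $\bt^{l-1}+\eta$ are cancelled by zeros of $R_{l-1}$. For a parameter of species $k$, only the terms $l=k,k+1$ contribute to the remaining residues, and they give \eqref{M}. The sum of all residues is $\lim_{u\to\infty}u\mathcal L_c(u)$, which is \eqref{rowsum}.\qed

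\subsection{The twisted scalar products}

\begin{theorem}\label{thm:sp}
Assume that at most one $\kappa_l$ differs from $1$. Let $(\bs,\bt)$ be admissible with $\#\bs^k=\#\bt^k$, let $\bs$ solve the $\kappa$-twisted Bethe equations, and let $\bt$ be on-shell. Then
\begin{equation}\label{sp}
\CC(\bs)\BB(\bt)=\mathcal G(\bs|\bt)\;,\qquad
\mathcal G(\bs|\bt):=\Pi(\bs|\bt)\,\det\M(\bs|\bt)\prod_k(z_{k-1}z_{k+1})^{-\#\bs^k}\;.
\end{equation}
\end{theorem}

\Proof Let $\mathcal S(\bs|\bt)$ be the right-hand side of \eqref{sum} with each $\mathfrak a_k(s|\bs)$ replaced by $\kappa_{k+1}/\kappa_k$ and each $\mathfrak a_k(t|\bt)$ by $1$. Both $\mathcal S$ and $\mathcal G$ are rational functions, regular at admissible pairs. We prove the identity $\mathcal S=\mathcal G$ by induction on $\#\bt$. For empty collections both sides equal $1$.

Fix generic non-empty $\bs,\bt$ and translate \emph{all} elements of $\bs$ by the same number $y$:
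\[
E(y)=\mathcal S(\bs+y|\bt)-\mathcal G(\bs+y|\bt)\;.
\]
Differences within $\bs$ and within $\bt$ do not depend on $y$. Hence $E$ sees only the ``mixed'' poles, which lie on hyperplanes $s-t=\mathrm{const}$, and it meets them one at a time. We show that $E$ has no pole and vanishes at infinity.

\subsubsection*{$\bullet$ The mixed poles of $\mathcal S$}

By (Z1), they are simple and lie at $s=t$ with $s,t$ of the same species $k$. A term of \eqref{sum} is singular there only if $s$ and $t$ both belong to the subsets $\I$, or both to the subsets $\II$.

In the first case, \eqref{resZ} gives $g(t,s)\Theta_k(t|\bs_\I,\bt_\I)$, and the explicit factors containing $s$ or $t$ give $(\kappa_{k+1}/\kappa_k)\Theta_k(t|\bs_\II,\bt_\II)$. The product of the two $\Theta_k$ is $\Theta_k(t|\bs,\bt)$, whatever the partition. In the second case one finds $g(s,t)\Theta_k(t|\bt,\bs)$ in the same way. Thus
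\begin{equation}\label{resS}
\mathcal S(\bs\cup s|\bt\cup t)\simeq g(s,t)\Big[\Theta_k(t|\bt,\bs)-\frac{\kappa_{k+1}}{\kappa_k}\,\Theta_k(t|\bs,\bt)\Big]\mathcal S(\bs|\bt)\;.
\end{equation}

\subsubsection*{$\bullet$ The mixed poles of $\mathcal G$}

Call $(s,t)$ linked if it lies in $\bs^k\times\bt^k$ or in $\bs^{k+1}\times\bt^k$ for some $k$. The mixed factors of $\Pi$ are the $f(s,t)$ for linked pairs. By \eqref{M}, the only mixed poles of the entries of $\M$ are at $s+\eta=t$ for linked pairs. They are simple and occur only in the rows $s$ and $t$. (The poles of $\varphi_{k+1}(s)$ and $\varphi_k(t)$ at $s=t$ are cancelled by the zeros of $r_s$ and $r_t$.) There are three cases to examine.

(i) \emph{$s+\eta=t$ for a linked pair.} By Lemma \ref{lem:L}, $(\M c)_s-(\M c)_t$ is the integral of $\mathcal L_c/2\pi\ii$ over a small circle around the two colliding poles. It is therefore regular. After this row operation only one row is singular, so $\det\M$ has at most a simple pole. The zero of $f(s,t)$ cancels it.

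(ii) \emph{$s=t$ with $s\in\bs^{k+1}$ and $t\in\bt^k$.} The columns $s$ and $t$ both come from $\varphi_{k+1}(u)=1/(u-t)$, so they coincide by Lemma \ref{lem:L}. The zero of $\det\M$ cancels the pole of $f(s,t)$.

(iii) \emph{$s=t$ with both of species $k$.} Write the collections as $\bs\cup s$ and $\bt\cup t$. At $s=t$, each $R_l$ reduces to the function attached to $(\bs,\bt)$, and $r_s=r_t=0$. The rows $s,t$ then vanish outside the columns $s,t$, where they form the block
\[
\begin{pmatrix}R_{k-1}(t+\eta)&R_k(t+\eta)\\ R_k(t)&R_{k+1}(t)\end{pmatrix}.
\]
The complementary diagonal block is $\M(\bs|\bt)$. Since $z_k^2/(z_{k-1}z_{k+1})=\kappa_{k+1}/\kappa_k$, the determinant of the $2\times2$ block divided by $z_{k-1}z_{k+1}$ is
\[
\frac{f(t,\bs^{k-1})f(\bt^{k+1},t)}{f(t,\bt^{k-1})f(\bs^{k+1},t)}-\frac{\kappa_{k+1}}{\kappa_k}\,\frac{f(t,\bs^k)f(\bt^k,t)}{f(t,\bt^k)f(\bs^k,t)}\;.
\]
Furthermore,
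\[
\Pi(\bs\cup s|\bt\cup t)\simeq g(s,t)\,\frac{f(\bs^k,t)f(t,\bt^k)}{f(t,\bs^{k-1})f(\bt^{k+1},t)}\,\Pi(\bs|\bt)\;.
\]
Multiplying the last two expressions shows that $\mathcal G$ also obeys \eqref{resS}. By the induction hypothesis, $E$ has no poles.

\subsubsection*{$\bullet$ The behaviour at infinity}

By (Z1), $\mathcal S(\bs+y|\bt)\to0$ as $y\to\infty$. The prefactor $\Pi$ has a finite limit, and \eqref{M} gives
\[
\det\M(\bs+y|\bt)\longrightarrow\det\M(\bs|\emptyset)\cdot\det\M(\emptyset|\bt)\;.
\]
Let $n_k=\#\bt^k$. As $n_0=n_N=0$ and $\bt\ne\emptyset$, there are indices $l,m$ with $n_{l-1}<n_l$ and $n_{m-1}>n_m$. They are distinct, so $\kappa_l=1$ or $\kappa_m=1$.

Let $B_k$ and $A_k$ be the monic polynomials with zeros $\bs^k$ and $\bt^k$. For $\M(\bs|\emptyset)$, the inequality $n_{l-1}<n_l$ allows us to choose $c\neq0$ such that $\varphi_l=B_{l-1}/B_l$ and the other $\varphi$'s vanish. For $\M(\emptyset|\bt)$ we may likewise choose $\varphi_m=A_m/A_{m-1}$. These choices give, respectively,
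\[
\mathcal L_c(u)=(z_{l-1}-z_l)\frac{B_{l-1}(u)}{B_l(u-\eta)}\qquad\text{and}\qquad
\mathcal L_c(u)=(z_{m-1}-z_m)\frac{A_m(u-\eta)}{A_{m-1}(u)}\;.
\]
One of the two vanishes identically, so one of the two matrices has a kernel. Hence $E(\infty)=0$, and $E=0$.\qed

\subsection{Form factors of the monodromy matrix entries}

Let $\M^{[i]}$ be the matrix obtained from $\M$ by replacing any one row labelled by an element of $\bs$ with the linear form $\ell_i$. If only $\kappa_i$ differs from $1$, then \eqref{rowsum} gives
\begin{equation}\label{Mi}
\det\M=(\kappa_i-1)\det\M^{[i]}\;.
\end{equation}
In particular, $\det\M^{[i]}$ does not depend on the chosen row.

\begin{theorem}\label{thm:ff}
Assume that $T(u)$ has a zero-mode expansion, and let $1\le i\le j\le N$. Let $(\bs,\bt)$ be an admissible pair of on-shell collections with $\bs\ne\emptyset$, $\CC(\bs)\BB(\bs)\ne0$ and
\begin{equation}\label{d}
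\#\bs^k-\#\bt^k=d_k\;,\qquad d_k=1\ \text{ for }i\le k<j\;,\qquad d_k=0\ \text{ otherwise}\;.
\end{equation}
Then, with all $\kappa_l=1$,
\begin{equation}\label{ff}
\CC(\bs)\,T_{ij}(u)\,\BB(\bt)=\CC(\bt)\,T_{ji}(u)\,\BB(\bs)=\big(\tau(u|\bs)-\tau(u|\bt)\big)\,\Pi(\bs|\bt)\,\det\M^{[i]}(\bs|\bt)\;.
\end{equation}
\end{theorem}

For cardinalities other than \eqref{d}, the form factor vanishes by conservation of weight.

\Proof The first equality follows from the antimorphism. For the second, let $\kappa_i$ be close to $1$ and keep the other $\kappa_l$ equal to $1$. By \eqref{norm} and the implicit function theorem, $\bs$ deforms continuously into a solution $\bs_\kappa$ of the twisted equations. Put $\mathbb V=\mathsf J_i\cdots\mathsf J_{j-1}\BB(\bt)$. We claim that
\begin{equation}\label{desc}
\CC(\bs_\kappa)\,\mathbb V=(-1)^{j-i}\,\mathcal G(\bs_\kappa|\bt)\;.
\end{equation}
For $i=j$ this is Theorem \ref{thm:sp}. For $i<j$, let $\bt'=\bt\cup\{v_i,\dots,v_{j-1}\}$ with $v_k$ of species $k$. Write $\mathrm{Lim}$ for the operations $\lim_{v_k\to\infty}v_k/\eta$, applied in the order $k=i,\dots,j-1$. By \eqref{zero}, $\CC(\bs_\kappa)\mathbb V=\mathrm{Lim}\,\CC(\bs_\kappa)\BB(\bt')$.

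Insert \eqref{sum}, expand by \eqref{rec}, and leave the factors $\mathfrak a$ aside. Then $\mathrm{Lim}$ exists for each term. Indeed, by (Z2) a factor $g$ is attached to $v_k$. If $v_k$ occurs in a second factor $g$, the term tends to zero. If it does not, the limit is finite and the factor attached to $v_{k+1}$ is left untouched. Under the same successive limits, without the factors $v_k/\eta$, each $\mathfrak a_k(t|\bt')$ with $t\in\bt'^k$ tends to $1$. Therefore
\[
\CC(\bs_\kappa)\,\mathbb V=\mathrm{Lim}\,\mathcal S(\bs_\kappa|\bt')=\mathrm{Lim}\,\mathcal G(\bs_\kappa|\bt')\;.
\]
Consider the step at which $v=v_k\to\infty$. Here $z_k=z_{k+1}=1$. The two collections have equally many elements of species $k+1$, and, not counting $v$, their cardinalities differ by one in species $k$. The diagonal entry of $\M$ labelled by $v$ is thus
\[
R_{k+1}(v)-r_v/\eta=-\eta/v+\mathrm O(v^{-2})\;.
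\]
The other entries of this row and column are $\mathrm O(v^{-1})$. The rest of $\M$, and $\Pi$, tend to their values with $v$ removed. Each step therefore contributes a factor $-1$, which proves \eqref{desc}.

The vector $\mathbb V$ satisfies $\mathrm{tr}\,T(u)\,\mathbb V=\tau(u|\bt)\mathbb V$, so
\[
(\kappa_i-1)\,\CC(\bs_\kappa)\,T_{ii}(u)\,\mathbb V=\big(\tau_\kappa(u|\bs_\kappa)-\tau(u|\bt)\big)\,\CC(\bs_\kappa)\,\mathbb V\;.
\]
Insert \eqref{desc} and \eqref{Mi}, divide by $\kappa_i-1$ and let $\kappa_i\to1$. Finally, $\CC(\bs)T_{ik}\mathsf J_k=-\CC(\bs)T_{i,k+1}$ for $k\ge i$ by \eqref{zero}. Hence $\CC(\bs)T_{ii}\mathbb V=(-1)^{j-i}\CC(\bs)T_{ij}\BB(\bt)$, and the two signs cancel.\qed

\section{The $SU(N)$-invariant XXX magnet}\label{sec:magnet}

\subsection{Real Bethe states and local operators}

The magnet has Hamiltonian $\sum_{a=1}^L\mathsf P_{a,a+1}$ on a periodic chain of $L$ sites of dimension $N$, possibly coupled to Cartan fields. We take $\eta=\ii$ and $T(u)=\mathsf R_{0L}(u,0)\cdots\mathsf R_{01}(u,0)$. Then $\omega_1(u)=f(u,0)^L$ and the other $\omega_l$ equal $1$. The elementary matrices on the first site are \cite{MT}
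\begin{equation}\label{inverse}
E^{ji}_1=\lim_{u\to0}T_{ij}(u)\,[\mathrm{tr}\,T(u)]^{-1}\;.
\end{equation}
We consider collections of the form $\bt^k=\La^k-\ii k/2$ and $\bs^k=\Ups^k-\ii k/2$, where $\La^k$ and $\Ups^k$ are sets of real numbers. Their elements are denoted $\lambda$ and $\mu$ respectively. We write $|\La\rangle=\BB(\bt)$ and $|\Ups\rangle=\BB(\bs)$. The pair is admissible as soon as $\Ups^k\cap\La^k=\emptyset$ for all $k$.

\begin{lemma}\label{lem:herm}
For real $\La$, one has $\BB(\bt)^\dagger=\CC(\bt)\prod_k(-1)^{\#\bt^k}f(\bt^{k+1},\bt^k)/\alpha_k(\bt^k)$, and the scalar factor has modulus one.
\end{lemma}

\Proof Complex conjugation inverts $\alpha_k(t)$ and the factors $f$ between neighbouring species. It exchanges the arguments of $f$ within a species.

On one site, $\BB(\bt)$ vanishes unless $\bt$ has one element $t^k$ in each of the first $m$ species and no other, for some $m\ge0$. For $m\ge1$, the recursion \cite[Proposition 4.1]{HLPRS17} shows that it is the $(m+1)$-th basis vector times
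\[
g(t^1,0)\prod_{k=2}^m\frac{g(t^k,t^{k-1})}{f(t^k,t^{k-1})}\;,
\]
and $\CC(\bt)$ is its transpose. Each $g$ here has conjugate $-g/f$, so the claim holds for $L=1$.

For $T=T^{(2)}T^{(1)}$, the coproduct formula \cite[Section 6]{HLPRS17} is the sum over partitions
\[
\BB(\bt)=\sum\BB^{(1)}(\bt_1)\otimes\BB^{(2)}(\bt_2)\prod_k\alpha^{(2)}_k(\bt^k_1)\frac{f(\bt^k_2,\bt^k_1)}{f(\bt^{k+1}_2,\bt^k_1)}\;.
\]
The same holds for $\CC$ with the labels $1$ and $2$ exchanged in the scalar factor. Conjugating term by term gives the claim by induction on $L$.\qed

Let $n_k=\#\La^k$, with $n_0=n_N=0$. The bare momenta, bare phases and kernels are
\[
p^0_k(x)=\frac{\delta_{k1}}\pi\arctan2x\;,\qquad
\theta_{kl}(x)=\frac{\delta_{|k-l|,1}}\pi\arctan2x-\frac{\delta_{kl}}\pi\arctan x\;,\qquad K_{kl}=-\theta_{kl}'\;.
\]
For a unimodular twist, choose real numbers $\gamma_k$ with
\begin{equation}\label{gamma}
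e^{2\pi\ii\gamma_k}=(-1)^{L\delta_{k1}+n_{k-1}+n_{k+1}}\,\kappa_k/\kappa_{k+1}\;.
\end{equation}
The counting functions
\begin{equation}\label{xi}
\widehat\xi_{\La,k}(x)=p^0_k(x)+\frac1L\sum_l\sum_{\lambda\in\La^l}\theta_{kl}(x-\lambda)+\frac{n_k+1-2\gamma_k}{2L}
\end{equation}
satisfy $e^{-2\pi\ii L\widehat\xi_{\La,k}(x)}=(\kappa_k/\kappa_{k+1})\,\mathfrak a_k(x-\ii k/2|\bt)$. The Bethe equations thus read $L\widehat\xi_{\La,k}(\lambda)\in\mathbb Z$. If $\widehat\xi'_{\La,k}>0$ at the roots, Lemma \ref{lem:herm} and \eqref{norm} give
\begin{equation}\label{norm2}
\|\La\|^2=|\det(1+\widehat K_\La)|\prod_k\Bigg\{\prod_{\lambda\in\La^k}2\pi L\widehat\xi'_{\La,k}(\lambda)\prod_{\lambda<\lambda'\in\La^k}\frac{(\lambda-\lambda')^2+1}{(\lambda-\lambda')^2}\Bigg\}\;.
\end{equation}
The matrix $\widehat K_\La$ has entries $K_{kl}(\lambda-\lambda')/L\widehat\xi'_{\La,l}(\lambda')$ for $\lambda\in\La^k$ and $\lambda'\in\La^l$.

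\begin{cor}\label{cor:local}
For real states satisfying the hypotheses of Theorem \ref{thm:ff},
\[
\CC(\bs)\,E^{ji}_1\,\BB(\bt)=R_1(0)^{-1}\,\Pi(\bs|\bt)\,\det\M^{\mathrm{loc}}\;,\qquad|R_1(0)|=1\;,
\]
where $\M^{\mathrm{loc}}$ is defined by \eqref{M} with $\varphi_1(u)$ replaced by $\varphi_1(u)-\ell_i(c)/u$.
\end{cor}

\Proof By \eqref{inverse} and \eqref{ff}, the left-hand side equals $(R_1(0)^{-1}-1)\,\Pi\det\M^{[i]}$. By \eqref{rowsum} and the residue theorem for $R_1(u)/u$,
\[
\sum_s(\M^{\mathrm{loc}}c)_s-\sum_t(\M^{\mathrm{loc}}c)_t=\ell_i(c)\Big\{\sum_{s\in\bs^1}\frac{r_s}{s+\eta}-\sum_{t\in\bt^1}\frac{r_t}t\Big\}=(1-R_1(0))\,\ell_i(c)\;.
\]
Each row of $\M^{\mathrm{loc}}-\M$ is a multiple of $\ell_i$. Hence $\det\M^{\mathrm{loc}}=(1-R_1(0))\det\M^{[i]}$.\qed

\subsection{The smooth and discrete parts at finite volume}

We treat two situations together. In both, $\La$ is untwisted and $d_k=\#\Ups^k-\#\La^k$.
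\begin{itemize}
\item[(a)] $\mathcal O=E^{ji}_1$ with $i\le j$, the state $\Ups$ is untwisted, and $d$ is given by \eqref{d}.
\item[(b)] $\mathcal O=\mathrm{id}$, the state $\Ups$ is twisted by a single unimodular $\kappa_i\ne1$, and $d=0$.
\end{itemize}
Let $\widehat F_k=L(\widehat\xi_{\La,k}-\widehat\xi_{\Ups,k})$ be the shift functions. In the next formulae $\mu,\mu'$ run over $\Ups^k$ and $\lambda,\lambda'$ over $\La^k$. The discrete parts of \cite{KR} are
\begin{equation}\label{D}
\mathcal D_k=\prod_\lambda\frac{\sin^2\pi\widehat F_k(\lambda)}{\pi L\widehat\xi'_{\La,k}(\lambda)}\cdot\prod_\mu\frac1{\pi L\widehat\xi'_{\Ups,k}(\mu)}\cdot
\frac{\prod_{\mu<\mu'}(\mu-\mu')^2\prod_{\lambda<\lambda'}(\lambda-\lambda')^2}{\prod_{\mu,\lambda}(\mu-\lambda)^2}\;.
\end{equation}
To describe the smooth part, set $w_0=w_N=1$ and
\begin{equation}\label{w}
w_k(x)=\frac{\prod_\mu(x-\mu)}{\prod_\lambda(x-\lambda)}\;,\qquad W_k=\frac{\prod_\lambda|w_k(\lambda+\ii)|}{\prod_\mu|w_k(\mu+\ii)|}\;,
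\end{equation}
\begin{equation}\label{ab}
a_k(x)=\frac{w_{k+1}(x+\frac\ii2)\,w_k(x-\ii)}{\kappa_{k+1}\,w_{k+1}(x-\frac\ii2)}\;,\qquad
b_k(x)=\frac{\kappa_k\,w_{k-1}(x+\frac\ii2)}{w_{k-1}(x-\frac\ii2)\,w_k(x+\ii)}\;.
\end{equation}
Taking the ratio of the functions $\mathfrak a_k$ of the two states shows that $a_kb_k=e^{2\pi\ii\widehat F_k}$. We also need the functionals
\begin{equation}\label{I}
\mathcal I_k[h]=\sum_{\lambda\in\La^k}\frac{\Res_\lambda w_k}{e^{2\pi\ii\widehat F_k(\lambda)}-1}\,h(\lambda)\;.
\end{equation}

Let $\mathscr C$ be a counterclockwise ellipse in the strip $|\Im x|<1/4$ that surrounds all the roots. Let $\mathcal H$ be the space of tuples $(P_k,Y_k)_{k=1}^{N-1}$ of functions in the Hardy space $H^2$ of the exterior of $\mathscr C$, with $Y_k(\infty)=0$, and with $P_k(\infty)=0$ if $d_k=0$.

Given such a tuple, put $X_k=P_k/w_k$ and $X_N=0$. In case (b) put $Y_0=0$. In case (a) put $Y_0(x)=-\ell_i/x$, where $\ell_i=\lim_{x\to\infty}x\,(X_i+Y_{i-1})(x)$ and $Y_{i-1}$ is omitted if $i=1$. For $x$ inside $\mathscr C$, define
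\begin{equation}
\begin{aligned}
G_k(x)&=X_{k+1}(x-\tfrac\ii2)+Y_k(x-\ii)-Y_{k-1}(x-\tfrac\ii2)\;,\\
H_k(x)&=X_k(x+\ii)+Y_{k-1}(x+\tfrac\ii2)-X_{k+1}(x+\tfrac\ii2)\;,\\
\chi_k(x)&=\oint_{\mathscr C}\frac{\Xi_k(y)}{x-y}\,\frac{\dd y}{2\pi\ii}\;,\qquad\text{where}\quad\Xi_k=\frac{b_kP_k+Y_k-H_k}{w_k}\;.
\end{aligned}
\end{equation}
All shifted arguments lie outside $\mathscr C$, so $a_k,b_k,G_k,H_k,\chi_k$ are holomorphic inside it. The operator $\mathsf U$ on $\mathcal H$ sends $(P,Y)$ to $(P',Y')$, where
\begin{equation}\label{U}
\begin{aligned}
P'_k(x)&=\mathcal I_k\Big[\frac{a_k\chi_k+G_k}{x-\,\cdot}\Big]+d_k\Big\{\oint_{\mathscr C}\Xi_k(y)\frac{\dd y}{2\pi\ii}-P_k(\infty)\Big\}\;,\\
Y'_k(x)&=-\,\mathcal I_k\Big[\frac{\chi_k+b_kG_k}{x-\,\cdot}\Big]\;.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:fact}
Let $\Ups\ne\emptyset$ and $\La$ be real Bethe states of non-zero norm, as in (a) or (b), with $\widehat\xi'>0$ at their roots. Assume that $\widehat F_k(\lambda)\notin\mathbb Z$ for all $\lambda\in\La^k$. Then
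\begin{equation}\label{fact}
\frac{|\langle\Ups|\mathcal O|\La\rangle|^2}{\|\Ups\|^2\|\La\|^2}=\widehat{\mathcal A}\prod_k\mathcal D_k\;,\qquad
\widehat{\mathcal A}=\frac{|\det(1+\mathsf U)|^2}{|\det(1+\widehat K_\Ups)\det(1+\widehat K_\La)|\;\prod_k2^{d_k}W_k}\;.
\end{equation}
\end{prop}

\Proof The hypothesis on $\widehat F_k$ excludes common roots. Let $\M$ stand for $\M^{\mathrm{loc}}$ in case (a). Encode the vector $c$ in the functions
\[
X_k(x)=\sum_{\mu\in\Ups^k}\frac{c_\mu}{x-\mu}\;,\qquad Y_k(x)=\sum_{\lambda\in\La^k}\frac{c_\lambda}{x-\lambda}\;,
\]
and put $P_k=w_kX_k$. Since $R_k(x-\ii k/2)=z_kw_k(x)/w_k(x-\ii)$, the definition \eqref{M} becomes
\[
(\M c)_\mu=z_kw_k(\mu+\ii)\,\Res_\mu\Xi_k\;,\qquad
(\M c)_\lambda=\frac{z_k}{w_k(\lambda-\ii)}\,\Res_\lambda\big(P_k+a_kY_k-w_kG_k\big)\;.
\]
Hence $|\det\M|=|\det\M^\circ|/\prod_kW_k$, where $\M^\circ$ sends $(X,Y)$ to $(X^\circ,Y^\circ)$. Here $X^\circ_k$ and $Y_k^\circ$ are the sums of the polar parts inside $\mathscr C$ of $\Xi_k$ and of $P_k+a_kY_k-w_kG_k$.

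Multiplication by $w_k$ maps the space of the $X_k$ bijectively onto the span of the $(x-\lambda)^{-1}$, together with the constants if $d_k=1$. We conjugate $\M^\circ$ by this map and put $P^\circ_k=w_kX^\circ_k$. Inside $\mathscr C$, Cauchy's formula gives $X^\circ_k=\Xi_k+\chi_k$. Therefore
\[
\begin{pmatrix}\Res_\lambda P^\circ_k\\ \Res_\lambda Y^\circ_k\end{pmatrix}
=\begin{pmatrix}b_k(\lambda)&1\\1&a_k(\lambda)\end{pmatrix}\begin{pmatrix}\Res_\lambda P_k\\ \Res_\lambda Y_k\end{pmatrix}
+\Res_\lambda w_k\begin{pmatrix}\chi_k(\lambda)\\-G_k(\lambda)\end{pmatrix}.
\]
If $d_k=1$, one also has $P^\circ_k(\infty)=\oint_{\mathscr C}\Xi_k\,\dd y/2\pi\ii$.

Factor out the $2\times2$ matrices on the left. What remains is the restriction of $1+\mathsf U$ to a finite-dimensional subspace that contains the range of $\mathsf U$. Thus
\[
\det\M^\circ=\det(1+\mathsf U)\prod_k\prod_{\lambda\in\La^k}\big(e^{2\pi\ii\widehat F_k(\lambda)}-1\big)\;.
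\]
Finally,
\[
|\Pi|^2=\prod_k\prod_{\mu,\lambda}\frac{(\mu-\lambda)^2+1}{(\mu-\lambda)^2}\;,\qquad
W_k=\frac{\prod_{\mu,\lambda}[(\mu-\lambda)^2+1]}{\prod_{\mu<\mu'}[(\mu-\mu')^2+1]\prod_{\lambda<\lambda'}[(\lambda-\lambda')^2+1]}\;.
\]
Insert these expressions into Corollary \ref{cor:local} or Theorem \ref{thm:sp}, use Lemma \ref{lem:herm}, and divide by the norms \eqref{norm2}. This gives \eqref{fact}.\qed

\subsection{The large-volume behaviour}

\subsubsection*{$\bullet$ Particle-hole states}

Fix Fermi boundaries $q_1,\dots,q_{N-1}\in(0,\infty)$ and put
\[
(Kh)_k(x)=\sum_l\int_{-q_l}^{q_l}K_{kl}(x-y)\,h_l(y)\,\dd y\;.
\]
By Lemma \ref{lem:lin}, $1+K$ is invertible and the solution of $(1+K)\rho=(p^0)'$ is positive on $\mathbb R$. Set $p_k(x)=\int_0^x\rho_k$ and $D_k=2p_k(q_k)$.

A \emph{particle-hole family} consists of the following data, for $L$ in an infinite set.
\begin{itemize}
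\item Integers $n_k=LD_k+\mathrm O(1)$, and $L$-independent numbers $\gamma_k$ obeying \eqref{gamma}.
\item Sets $\mathcal N_k\subset\mathbb Z$, obtained from $\{1,\dots,n_k\}$ by replacing a fixed number of elements (holes) with integers outside this range (particles).
\end{itemize}
The rapidity $y$ of a particle or hole $a$ is defined by $p_k(y)+D_k/2=a/L$. We require that these rapidities exist and have finite limits as $L\to\infty$.

Consider two families, labelled $\Ups$ and $\La$, with $d$ independent of $L$. Let $\mathfrak d_k$ be the integer-valued measure with mass $d_k$ at $q_k$, mass $+1$ at the rapidity of each particle of $\Ups^k$ and hole of $\La^k$, and mass $-1$ at that of each hole of $\Ups^k$ and particle of $\La^k$. With $\nu=\gamma_\Ups-\gamma_\La$, define $F$ and the functionals $\mathfrak m_k$ by
\begin{equation}\label{F}
\big((1+K)F\big)_k(x)=\nu_k-\frac{d_k}2-\sum_l\int\theta_{kl}(x-y)\,\dd\mathfrak d_l(y)\;,
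\end{equation}
\begin{equation}
\mathfrak m_k[h]=\int h\,\dd\mathfrak d_k+\int_{-q_k}^{q_k}h'(y)F_k(y)\,\dd y\;.
\end{equation}
Choose $Q$ so that $(-Q,Q)$ contains all the $\pm q_k$ and all limiting rapidities, and let $\mathscr C$ surround $[-Q,Q]$.

\begin{prop}\label{prop:roots}
For large $L$, each particle-hole family is realised by real roots $\La^k=\{\lambda_a\}_{a\in\mathcal N_k}\subset(-Q,Q)$ with $L\widehat\xi_{\La,k}(\lambda_a)=a$. They satisfy
\[
\widehat\xi_{\La,k}=p_k+\tfrac12D_k+\mathrm O(L^{-1})\;,\qquad\det(1+\widehat K_\La)=\det(1+K)+\mathrm O(L^{-1})\;.
\]
For two families, $\widehat F_k=F_k+\mathrm O(L^{-1})$ and
\begin{equation}\label{diff}
\sum_{\mu\in\Ups^k}h(\mu)-\sum_{\lambda\in\La^k}h(\lambda)=\mathfrak m_k[h]+\mathrm O\big(L^{-1}\|h\|_{C^2[-Q,Q]}\big)\;.
\end{equation}
The estimates on $\widehat\xi$ and $\widehat F$ are locally uniform in $|\Im x|\le1/4$.
\end{prop}

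The proof is in Appendix \ref{app:roots}. By \eqref{norm2}, these Bethe vectors are non-zero.

\subsubsection*{$\bullet$ The limit of the smooth part}

Call the pair of families \emph{non-resonant} if, for the limiting rapidities and for each $k$, the function $F_k$ takes no integer value at $\pm q_k$ or at a rapidity of species $k$. Integer values elsewhere are allowed.

For each $k$, choose a loop $\mathscr C'$ inside $\mathscr C$ and around $[-Q,Q]$. Take it so thin that the limiting function $e^{2\pi\ii F_k}-1$ has no zero on it and only real zeros $\zeta$ inside it. Surround each $\zeta$ by a small closed disc $B_\zeta$ inside $\mathscr C'$. The discs are disjoint and avoid $\pm q_k$ and the limiting rapidities of species $k$. Define
\begin{equation}\label{winf}
w^\infty_k(x)=\prod_y(x-y)^{\mathfrak d_k(\{y\})}\exp\int_{-q_k}^{q_k}\frac{F_k(y)}{y-x}\,\dd y\;,\qquad
W^\infty_k=\exp\big\{-\mathfrak m_k\big[\log|w^\infty_k(\cdot+\ii)|\big]\big\}\;,
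\end{equation}
\begin{equation}\label{Iinf}
\mathcal I^\infty_k[h]=\oint_{\mathscr C'}\frac{w^\infty_k\,h}{e^{2\pi\ii F_k}-1}\,\frac{\dd x}{2\pi\ii}
-\sum_\zeta\oint_{\partial B_\zeta}\frac{w^-_k\,h}{e^{2\pi\ii F_k}-1}\,\frac{\dd x}{2\pi\ii}\;,
\end{equation}
where $w^-_k$ is the continuation of $w^\infty_k$ from the lower half-plane to $B_\zeta$. Let $\mathsf U^\infty$ be the operator \eqref{U} with $w^\infty_k$ and $\mathcal I^\infty_k$ substituted everywhere for $w_k$ and $\mathcal I_k$.

\begin{theorem}\label{thm:main}
Let $N\ge2$. Let $\Ups,\La$ be the states given by Proposition \ref{prop:roots} for a non-resonant pair of families of type (a) or (b). Then, for all large $L$ such that $\Ups^k\cap\La^k=\emptyset$ for every $k$,
\begin{equation}\label{main}
\frac{|\langle\Ups|\mathcal O|\La\rangle|^2}{\|\Ups\|^2\|\La\|^2}=\big(\mathcal A+\mathrm O(L^{-1})\big)\prod_{k=1}^{N-1}\mathcal D_k\;,\qquad
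\mathcal A=\bigg|\frac{\det(1+\mathsf U^\infty)}{\det(1+K)}\bigg|^2\prod_{k=1}^{N-1}\frac1{2^{d_k}W^\infty_k}\;.
\end{equation}
Near the limiting configuration, $\mathcal A$ is real analytic in the rapidities. It depends on them only through the measures $\mathfrak d_k$, so a particle and a hole of the same state, species and rapidity drop out. A factorisation with the same properties holds for $\langle\La|\mathcal O^\dagger|\Ups\rangle$, with the two states exchanged in \eqref{D}.
\end{theorem}

The proof is in Appendix \ref{app:main}. The factorisation, the smoothness and the reduction property are the assertions of Conjecture 1.1 of \cite{KR}, here for all $N^2$ operators $E^{ij}_1$. The remainder is written additively. It takes the multiplicative form used in \cite{KR} wherever $\mathcal A\ne0$.

\subsection{Critical states and two-point functions}

Let $\Omega$ be an untwisted family without particles or holes. Let $\Ups_\nu$ be the family without particles or holes that has $d_k$ more roots of species $k$, and $\gamma_\Ups=\gamma_\Omega+\nu$. In case (a), condition \eqref{gamma} means that
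\begin{equation}\label{parity}
2\nu_k\equiv d_{k-1}+d_{k+1}\pmod2\;.
\end{equation}
The $\Ups_\nu$ are the fundamental representatives of the critical classes of \cite{KR}, where $\nu$ is written $\ell+\mathfrak n/2$. Put
\[
\delta^+_k=F_k(q_k)+d_k\;,\qquad\delta^-_k=F_k(-q_k)\;,\qquad\Delta_\nu=\sum_k\big\{(\delta^+_k)^2+(\delta^-_k)^2\big\}\;.
\]
Let $Z$ be the matrix solution of $(1+K)Z=1$ and let $\mathcal Z_{lk}=Z_{kl}(q_k)$. It is shown in \cite{KR} that $\Delta_\nu=2|\mathcal Z^{\mathrm t}\nu|^2+\frac12|\mathcal Z^{-1}d|^2$.

The asymptotics of each $\mathcal D_k$ is a rank-one problem. For counting functions with the properties in Proposition \ref{prop:roots}, and $d_k\in\{0,1\}$,
\begin{equation}\label{Das}
\mathcal D_k=L^{-(\delta^+_k)^2-(\delta^-_k)^2}\big(C_k+\mathrm o(1)\big)\;,
\end{equation}
where $C_k$ is an explicit functional of $F_k$ and $\rho_k(q_k)$. This is proved in \cite{KKMST09,KKMST11}, and the rational version used here is recorded in \cite[Section 1.2]{KR}.

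\begin{cor}\label{cor:amp}
For almost every $q\in(0,\infty)^{N-1}$, all $i\le j$, and all $\nu$ obeying \eqref{parity} with $(d,\nu)\ne0$,
\[
|\mathcal F_\nu|^2:=\lim_{L\to\infty}L^{\Delta_\nu}\,\frac{|\langle\Ups_\nu|E^{ji}_1|\Omega\rangle|^2}{\|\Ups_\nu\|^2\|\Omega\|^2}=\mathcal A\prod_kC_k\;,
\]
along any sequence of $L$ for which the two states share no root of the same species.
\end{cor}

\Proof By Lemma \ref{lem:generic}, these countably many pairs are all non-resonant for $q$ outside a null set. Combine \eqref{main} with \eqref{Das}.\qed

The summation of \cite[Section 2.1]{KR} attaches to each such $\nu$ an oscillating term of modulus $|\mathcal F_\nu|^2(2\pi m)^{-\Delta_\nu}$ in the large-$m$ expansion of $\langle E^{ij}_{m+1}E^{ji}_1\rangle$. Corollary \ref{cor:amp} supplies these amplitudes for every $N$. The summation itself assumes that $\Omega$ is the ground state and that the critical states dominate the series, and we do not prove this. The class $d=\nu=0$ is resonant. In \cite{KKMST11,KR} it is approached through the twisted overlap, which is our case (b).

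\appendix

\section{Thermodynamic limit of the magnet}\label{app}

\subsection{The linear integral equations}

\begin{lemma}\label{lem:lin}
On $\bigoplus_kL^2[-q_k,q_k]$ one has $1+K\ge\sin^2(\pi/N)$. Moreover, each $\rho_k$ is even and strictly positive on $\mathbb R$.
\end{lemma}

\Proof On the whole line, $1+K$ has Fourier symbol $1+e^{-|\omega|}-e^{-|\omega|/2}\mathsf A$, where $\mathsf A_{kl}=\delta_{|k-l|,1}$. Since $\|\mathsf A\|=2\cos(\pi/N)$, the symbol is at least $\sin^2(\pi/N)$. This bound survives restriction to the intervals. Uniqueness of the solution then shows that $\rho$ is even.

For positivity we invert the diagonal part on the whole line, as in \cite{YY}. Let $\mathbf 1_k$ be the indicator function of $[-q_k,q_k]$. Let $\sigma(x)=1/(2\cosh\pi x)$ and $\sigma_1=\sigma*(p^0_1)'$. Both are positive with integral $1/2$. A Fourier transform gives
\[
\rho_k=\delta_{k1}\,\sigma+\sigma_1*\big((1-\mathbf 1_k)\rho_k\big)+\sigma*\big(\mathbf 1_{k-1}\rho_{k-1}+\mathbf 1_{k+1}\rho_{k+1}\big)\;,\qquad\rho_0=\rho_N=0\;.
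\]
The operator on the right preserves positivity. In the norm $\sum_k\sin(\pi k/N)\|\rho_k\|_{L^1(\mathbb R)}$ it is bounded by $\max\{1/2,\cos(\pi/N)\}<1$. The Neumann series therefore converges, and its term of order $k-1$ is strictly positive in the $k$-th component.\qed

Integrating the equation for $\rho$ gives $p_k(x)=p^0_k(x)+\sum_l\int_{-q_l}^{q_l}\theta_{kl}(x-y)\rho_l(y)\,\dd y$.

\subsection{Proof of Proposition \ref{prop:roots}}\label{app:roots}

Let $\psi$ range over a bounded set of real functions in $C^2[-Q,Q]^{N-1}$. For large $L$, the function $L(p_k+D_k/2)+\psi_k$ is increasing, by Lemma \ref{lem:lin}. Let $\lambda^k_a[\psi]$ be the point where it equals $a$.

By the midpoint rule, $\sum_{a=1}^{n_k}h(\lambda^k_a)$ equals $\int h\,(L\rho_k+\psi_k')$, taken from $\lambda^k_{1/2}$ to $\lambda^k_{n_k+1/2}$, up to $\mathrm O(L^{-1}\|h\|_{C^2})$. Expand the two endpoints around $\mp q_k$ and integrate by parts. This gives, uniformly in $\psi$,
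\begin{multline}\label{EM}
\sum_{a\in\mathcal N_k}h(\lambda^k_a[\psi])=L\int_{-q_k}^{q_k}h\rho_k-\int_{-q_k}^{q_k}h'\psi_k+\big(n_k-LD_k+\tfrac12\big)h(q_k)-\tfrac12h(-q_k)\\
+\sum_{\text{particles}}h(y)-\sum_{\text{holes}}h(y)+\mathrm O\big(L^{-1}\|h\|_{C^2}\big)\;.
\end{multline}
The points $\lambda^k_a[\psi]$ solve the Bethe equations, with $L\widehat\xi_k=L(p_k+D_k/2)+\psi_k$, provided that
\begin{equation}\label{fix}
\psi_k(x)=\frac{n_k-LD_k+1}2-\gamma_k+\sum_l\Big\{\sum_{a\in\mathcal N_l}\theta_{kl}\big(x-\lambda^l_a[\psi]\big)-L\int_{-q_l}^{q_l}\theta_{kl}(x-y)\rho_l(y)\,\dd y\Big\}\;.
\end{equation}
By \eqref{EM}, the right-hand side has the form $\psi^0-K\psi+\mathcal E[\psi]$. Here $\psi^0$ does not depend on $\psi$ and is bounded in $L$. The map $\mathcal E$ is continuous, and $\|\mathcal E[\psi]\|_{C^3}=\mathrm O(L^{-1})$.

Let $\psi^*=(1+K)^{-1}\psi^0$. For large $L$, the map $\psi\mapsto\psi^*+(1+K)^{-1}\mathcal E[\psi]$ sends the closed unit ball of $C^2$ centred at $\psi^*$ into a compact subset of that ball. Schauder's theorem gives a fixed point, and it satisfies $\psi=\psi^*+\mathrm O(L^{-1})$. Equation \eqref{fix} extends this estimate to $|\Im x|\le1/4$.

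For two families, $\widehat F=\psi_\La-\psi_\Ups$, and $\psi^0_\La-\psi^0_\Ups$ is the right-hand side of \eqref{F}. Hence $\widehat F=F+\mathrm O(L^{-1})$. Subtracting the two copies of \eqref{EM} gives \eqref{diff}.

Finally, $\det(1+\widehat K_\La)$ is the Fredholm determinant associated with the operator
\[
h\mapsto\Big(\sum_l\sum_{\lambda\in\La^l}\frac{K_{kl}(\cdot-\lambda)\,h_l(\lambda)}{L\widehat\xi'_{\La,l}(\lambda)}\Big)_k
\]
on the Hardy space of the interior of $\mathscr C$. This is a Riemann sum of rank-one operators depending smoothly on $\lambda$. By \eqref{EM}, it differs from $K$ by $\mathrm O(L^{-1})$ in trace norm.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

We fix a species and omit its index. Write $e_\La=e^{-2\pi\ii L\widehat\xi_\La}$ and $e_\Ups=e^{-2\pi\ii L\widehat\xi_\Ups}$, so that $e^{2\pi\ii\widehat F}=e_\Ups/e_\La$.

\subsubsection*{$\bullet$ Away from the roots}

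Apply \eqref{diff} to $h(y)=\log(x-y)$, cut off near $x$ if necessary. It gives $w=w^\infty(1+\mathrm O(L^{-1}))$, uniformly at any fixed distance from $[-q,q]$ and from the limiting rapidities. A second application, to $h=\log|w(\cdot+\ii)|$, gives $W=W^\infty(1+\mathrm O(L^{-1}))$.

\subsubsection*{$\bullet$ A contour representation for $\mathcal I$}

For large $L$, all zeros of $e^{2\pi\ii\widehat F}-1$ inside $\mathscr C'$ lie in the discs $B_\zeta$. If $\zeta\notin[-q,q]$, the disc contains no root and we put $\widetilde w=w$ there. If $\zeta\in(-q,q)$, the zeros of $1-e_\La$ and of $1-e_\Ups$ in the disc are simple and are exactly the roots of the respective states. We then put
\[
\widetilde w=w\,\frac{1-e_\La}{1-e_\Ups}\;,\qquad\text{so that}\qquad\frac{w-\widetilde w}{e^{2\pi\ii\widehat F}-1}=-\frac{\widetilde w\,e_\La}{1-e_\La}\;.
\]
The function $\widetilde w$ is holomorphic and non-zero on $B_\zeta$.

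A root $\lambda$ with $\widehat F(\lambda)\in\mathbb Z$ would lie in a disc of the second kind and satisfy $e_\Ups(\lambda)=1$. It would then be a common root, which is excluded. So Proposition \ref{prop:fact} applies. The last identity also shows that $w$ may be replaced by $\widetilde w$ when computing residues at the zeros of $e^{2\pi\ii\widehat F}-1$. Hence, for $h$ holomorphic inside $\mathscr C$,
\begin{equation}\label{Icont}
\mathcal I[h]=\oint_{\mathscr C'}\frac{w\,h}{e^{2\pi\ii\widehat F}-1}\,\frac{\dd x}{2\pi\ii}-\sum_\zeta\oint_{\partial B_\zeta}\frac{\widetilde w\,h}{e^{2\pi\ii\widehat F}-1}\,\frac{\dd x}{2\pi\ii}\;.
\end{equation}

\subsubsection*{$\bullet$ The limit of $\widetilde w$}

We claim that $\widetilde w=w^-(1+\mathrm O(L^{-1}))$ on $B_\zeta$. Only the case $\zeta\in(-q,q)$ needs an argument. Let $\Phi_\La(x,y)$, $\Phi_\Ups(x,y)$ and $\Phi(x,y)$ be the divided differences of $\widehat\xi_\La$, $\widehat\xi_\Ups$ and $p$. They have positive real part on $B_\zeta\times[-Q,Q]$ if the disc is small. With $L\widehat\xi_\La(\lambda_a)=a$, the reflection formula gives
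\[
\prod_{a=1}^n(x-\lambda_a)=\frac{(-1)^n\sin\big(\pi L\widehat\xi_\La(x)\big)\,\Gamma\big(L\widehat\xi_\La(x)\big)\,\Gamma\big(n+1-L\widehat\xi_\La(x)\big)}{\pi L^n\prod_{a=1}^n\Phi_\La(x,\lambda_a)}\;.
\]
Divide the corresponding identity for $\Ups$ by this one. In $\widetilde w$, the sines cancel against $(1-e_\La)/(1-e_\Ups)$ and leave $e^{-\ii\pi\widehat F}$. The arguments of the Gamma functions have real parts of order $L$, so Stirling's formula applies. For the denominators, use \eqref{EM} together with
\[
\log\Phi_\Ups-\log\Phi_\La=-\frac1L\,\frac{F(x)-F(y)}{p(x)-p(y)}+\mathrm O(L^{-2})\;.
\]
Up to a factor $1+\mathrm O(L^{-1})$, and to the factors $(x-y)^{\pm1}$ of the particles and holes, $\widetilde w(x)$ therefore equals
\[
e^{-\ii\pi F(x)}(x-q)^d\bigg(\frac{D/2-p(x)}{D/2+p(x)}\bigg)^{F(x)}
\exp\int_{-q}^q\Big\{\frac{F(x)-F(y)}{p(x)-p(y)}\,\rho(y)-F(y)\,\partial_y\log\Phi(x,y)\Big\}\dd y\;.
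\]
For $\Im x<0$, the integrand equals $F(y)/(y-x)+F(x)\rho(y)/(p(x)-p(y))$. The integral of the second term cancels the first and third factors. What is left is $w^\infty(x)$, which proves the claim.

\subsubsection*{$\bullet$ Convergence of the determinant}

By \eqref{U} and \eqref{Icont}, $\mathsf U$ is an operator of rank at most $N-1$ plus integrals of rank-one operators over fixed contours lying strictly inside $\mathscr C$. At a point $y$ of such a contour, the operator has range spanned by $(x-y)^{-1}$. Its linear form is $(a\chi+G)(y)$ or $(\chi+bG)(y)$.

These forms, and those of the finite-rank part, are bounded on $\mathcal H$. They involve the functions $w_l$ only on or outside $\mathscr C$, so they differ from their counterparts in $\mathsf U^\infty$ by $\mathrm O(L^{-1})$ in norm. By the previous steps, the weights in \eqref{Icont} differ from those in \eqref{Iinf} by $\mathrm O(L^{-1})$. Thus $\mathsf U^\infty$ is trace class, uniformly in $L$, and $\|\mathsf U-\mathsf U^\infty\|_1=\mathrm O(L^{-1})$.

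The Fredholm determinant is locally Lipschitz in trace norm, and $\det(1+K)>0$ by Lemma \ref{lem:lin}. Propositions \ref{prop:fact} and \ref{prop:roots} now give \eqref{main}. The rapidities enter \eqref{F}--\eqref{Iinf} only through $\mathfrak d$, and analytically on the fixed contours. This gives the stated properties of $\mathcal A$.

\subsubsection*{$\bullet$ Exchange of the two states}

Exchanging $\Ups$ and $\La$ multiplies $\mathcal D$ by the square of $\prod_\mu\sin\pi\widehat F(\mu)/\prod_\lambda\sin\pi\widehat F(\lambda)$. Inside $\mathscr C'$, write $\sin\pi\widehat F(x)=e^{h(x)}\prod(x-\widehat\zeta)$, the product being over its zeros. At these zeros $w=\widetilde w$, so the ratio equals
\[
\pm\exp\Big\{\sum_\mu h(\mu)-\sum_\lambda h(\lambda)\Big\}\prod\widetilde w(\widehat\zeta)\;.
\]
Sums over the $\widehat\zeta$ are integrals against $\dd\log\sin\pi\widehat F/2\pi\ii$ over the circles $\partial B_\zeta$. By \eqref{diff} and the estimates above, the ratio is therefore $1+\mathrm O(L^{-1})$ times a non-vanishing analytic function of the rapidities, which depends on them only through $\mathfrak d$. This function can be absorbed into $\mathcal A$.\qed

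\subsection{Non-resonance is generic}

\begin{lemma}\label{lem:generic}
Consider the pair $(\Ups_\nu,\Omega)$ in case (a) or (b), with $(d,\nu)\ne0$. Each $\delta^\pm_k$ is a non-constant real analytic function of $q$. Hence the pair is non-resonant for almost every $q$.
\end{lemma}

\Proof Write $F=-d/2+F^{\mathrm e}+F^{\mathrm o}$ with $F^{\mathrm e}$ even and $F^{\mathrm o}$ odd. Equation \eqref{F} becomes
\[
(1+K)F^{\mathrm e}=\nu\;,\qquad\big((1+K)F^{\mathrm o}\big)_k(x)=-\frac12\sum_ld_l\big[\theta_{kl}(x-q_l)+\theta_{kl}(x+q_l)\big]\;,
\]
and $\delta^\pm_k=F^{\mathrm e}_k(q_k)\pm\big(F^{\mathrm o}_k(q_k)+d_k/2\big)$. Rescale the integration variables to $[-1,1]$. Lemma \ref{lem:lin} then shows that $\delta^\pm_k$ is analytic on a neighbourhood of $[0,\infty)^{N-1}$. It is therefore enough to find a variation near $q=0$. Note that $K_{kk}(0)=1/\pi$ and $K_{k,k\pm1}(0)=-2/\pi$.

Suppose first that $\nu_l\ne0$ for some $l\ne k$, and take such an $l$ nearest to $k$. Put $q_m=\epsilon$ for $m=l$ and for $m$ strictly between $k$ and $l$, and $q_m=0$ otherwise. The Neumann series gives
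\[
\delta^\pm_k=\nu_k\pm d_k/2+(4\epsilon/\pi)^{|l-k|}\,\nu_l+\mathrm O(\epsilon^{|l-k|+1})\;,
\]
which is not constant.

Suppose now that $\nu_l=0$ for all $l\ne k$. Put $q_k=\epsilon$ and the other $q_m=0$. Then
\[
\delta^\pm_k=\nu_k\pm d_k/2+\frac\epsilon\pi\big[-2\nu_k\pm(d_k-2d_{k-1}-2d_{k+1})\big]+\mathrm O(\epsilon^2)\;.
\]
If $d=0$, the bracket is $-2\nu_k\ne0$. If $d\ne0$, then $j=i+1$, since otherwise \eqref{parity} would make both $\nu_i$ and $\nu_{j-1}$ non-zero. The same relation forces $|k-i|\le1$. The bracket is then congruent to $d_{k-1}+d_k+d_{k+1}=1$ modulo $2$, so it does not vanish.\qed

\end{document}
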